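\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\p}{\partial}
\newcommand{\tp}{\tilde\partial}
\newcommand{\leff}{\ell_{\rm eff}}
\newcommand{\lir}{\ell_{\rm IR}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}

\title{\bf What fills a fake gap in AdS$_3$/CFT$_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how a chiral anomaly prevents a mass gap in topologically massive gravity coupled to a scalar, exactly in the Chern-Simons coupling and for a general domain wall. The stress tensor two-point function is governed by running central charges, for which we derive a variational formula. We find their infrared values and show that they are monotonic for all flows that stay on the positive side of the chiral point. On the geometries with a discrete gapped spectrum in Einstein gravity there is no graviton continuum, contrary to an earlier claim. The gap is violated only by two massless poles, with $c_L=-c_R$. For entanglement entropy we prove a sharp bound on the width of a connected spinning worldline in terms of its depth. Connected worldlines of every width exist on power-law geometries if and only if the conformal depth of the geometry is infinite.
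\end{abstract}

\tableofcontents

\section{Introduction}

Two general facts restrict where a two dimensional renormalization group (RG) flow can end. The sum $c_L+c_R$ of the central charges decreases \cite{Zam}. Their difference is a gravitational anomaly \cite{AGW} and stays fixed \cite{BL}. A theory with $c_L\neq c_R$ must therefore keep massless excitations, whatever relevant coupling is turned on.

In holography the anomaly comes from a gravitational Chern-Simons term \cite{KL}, which turns Einstein gravity into topologically massive gravity (TMG) \cite{DJT}. This term vanishes in the field equations of every Poincar\'e invariant domain wall \cite{Hotta}. The walls that describe gapped theories in Einstein gravity are thus solutions of TMG too, and one has to find the massless excitations that they must now support.

\subsection{Fake gaps}

Belin, Castro and Hung raised this puzzle in \cite{BCH} and gave two arguments that such gaps are fake. First, they truncated the linearized equations in the infrared (IR) to those of conformal gravity, and concluded that some metric modes always have a continuous spectrum. Second, they studied the spinning worldline that computes entanglement entropy in TMG \cite{CDIP} at small and at large spin, and concluded that connected worldlines exist for intervals of any length. Matching the two regimes was left open, as was the construction of a monotonic function.

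We treat both observables without truncation or expansion in the Chern-Simons coupling $1/\mu$. Let $\ell$ and $\lir$ be the ultraviolet (UV) and IR curvature radii, with $\lir=0$ for a singular wall. Let $n$ be the IR exponent defined in section \ref{sec:bg}, so that $2<n<4$ gives a discrete gapped spectrum in Einstein gravity. Under the assumptions of that section we show the following.
\begin{enumerate}
\item On every wall, the stress tensor two-point function is determined by
\be\label{main}
c_{L,R}(p^2)=\frac{3}{2G_3}\Big(\leff(p^2)\pm\frac1\mu\Big),
\ee
where $\leff$ is the minimum of an explicit functional. It tends to $\ell$ as $p^2\to\infty$ and to $\lir$ as $p^2\to0$, so no wall is gapped. It is monotonic if $\mu\lir\geq1/2$.
\item For $2<n<4$ the function $\leff$ is meromorphic and vanishes at $p^2=0$. The massive spectrum is discrete and bounded away from zero. The only massless singularities are two chiral poles with $c_L=-c_R=3/(2G_3\mu)$.
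\item A connected worldline of conformal depth $L$ spans an interval of length $R\leq2L$, for any spin. For $2<n<4$ this excludes connected worldlines at large $R$.
\item For $0\leq n\leq2$ a connected worldline exists for every $R$ and every $\mu$. As $R\to\infty$ its entropic central charges tend to the IR values of \eqref{main}.
\end{enumerate}
The main conclusion of \cite{BCH} is thus established for general walls. Both mechanisms proposed there, however, fail for $2<n<4$.

Several earlier results are close to ours. Hotta et al.\ \cite{Hotta} defined left and right $c$-functions of the radial coordinate. These have the same endpoints as \eqref{main}, but they are not correlation functions and do not determine the spectrum. Stress tensor correlators of three dimensional walls are known in Einstein gravity \cite{BS,CTT}, and the linearized theory of TMG has been solved about pure AdS$_3$ \cite{CDWW,STR}. Fonda, Liska and V\'eliz-Osorio \cite{FLV} constructed spinning worldlines numerically on flows between two fixed points, and expressed the entropic $c$-function through Noether charges.

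\subsection{Outline}

Section \ref{sec:bg} describes the backgrounds and our assumptions. Section \ref{sec:lin} treats the linearized spectrum and derives results 1 and 2. Section \ref{sec:ee} treats entanglement entropy and derives results 3 and 4. We discuss consequences and limitations in section \ref{sec:disc}. Appendix \ref{app} contains the reduction of the field equations and the near-boundary analysis.

\section{Holographic flows: backgrounds and assumptions}\label{sec:bg}

We use the field equations of \cite{BCH},
\be\label{eom}
G_{\mu\nu}+\frac1\mu C_{\mu\nu}=8\p_\mu\phi\,\p_\nu\phi-4g_{\mu\nu}(\p\phi)^2-\frac12g_{\mu\nu}V(\phi),\qquad
C_{\mu\nu}=\epsilon_\mu{}^{\alpha\beta}\nabla_\alpha\Big(R_{\beta\nu}-\frac14Rg_{\beta\nu}\Big),
\ee
with $\mu>0$ and $\epsilon_{txu}>0$. The backgrounds are
\be\label{bg}
ds^2=\frac{du^2+dx^+dx^-}{z(u)^2},\qquad \phi=\phi(u),\qquad x^\pm=x\pm t,\qquad 0<u<u_*\leq\infty .
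\ee
We call $u$ the conformal depth, and a prime denotes $\p_u$. The Cotton tensor vanishes on \eqref{bg}, and \eqref{eom} gives $z''=8z\phi'^2$. We make three assumptions.
\begin{itemize}
\item The scalar is strictly monotonic, with $\phi'\neq0$, so $z''>0$. Also $z\to\infty$ as $u\to u_*$.
\item Near the boundary $z\simeq u/\ell$, and the flow is driven by a source for an operator of dimension $1<\Delta<2$. Then $z''\sim u^{3-2\Delta}$, so both $z''$ and $1/z''$ are integrable at $u=0$.
\item Both UV central charges $\frac{3}{2G_3}(\ell\pm1/\mu)$ are positive, that is, $\mu\ell>1$.
\end{itemize}
Since $z'$ increases, the limit
\be
\lir=\lim_{u\to u_*}1/z'(u)\in[0,\ell)
\ee
always exists. Results 1 and 3 need no other information about the interior.

The power-law geometries of \cite{BCH} have $f(z)\equiv z'^2\simeq f_0z^n$ at large $z$, with $0\leq n<4$. For $n>0$ we assume that this relation can be differentiated once. If $n=0$ the flow ends at an AdS$_3$ fixed point. If $0<n\leq2$ then $\lir=0$ and $u_*=\infty$. If $2<n<4$ then $\lir=0$ and the singularity lies at finite depth:
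\be\label{irpow}
z\sim\rho^{-\nu},\qquad z''\sim\rho^{-\nu-2},\qquad \rho=u_*-u,\qquad \nu=\frac{2}{n-2}>1 .
\ee
In Einstein gravity this last class has a discrete gapped spectrum, and its connected geodesics have a maximal width \cite{MS,LM}.

\section{Chiral anomalies at finite coupling}

\subsection{Linearized spectrum}\label{sec:lin}

Consider a perturbation with boundary momentum $p$, so that $\Box\equiv4\p_+\p_-=-p^2$. For $p^2\neq0$ we can fix the gauge to
\be\label{gauge}
ds^2=\frac1{z^2}\Big[(1+2N)du^2+2\tp_iB\,du\,dx^i+(1+2\psi)dx^+dx^-\Big],\qquad \tp_\pm\equiv\pm\p_\pm .
\ee
In appendix \ref{app:dec} we show that the full linearized system is equivalent to two equations for $B$ and one further function $y$:
\begin{align}
-(zB')'+\Big(\frac{\mu^2}{z}+p^2z\Big)B&=y,\label{eqB}\\
-\Big(\frac{y'}{z''}\Big)'+\frac{p^2}{z''}\,y&=\frac{p^2}{2}B.\label{eqy}
\end{align}
With $\varpi\equiv y'/z''$, the remaining fields are
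\be\label{fields}
\mu N=-z\big(B''-\tfrac12p^2B\big),\qquad \mu\psi=y+z'B'-\tfrac12p^2zB,\qquad \mu\,\delta\phi=-z\phi'(\varpi+B').
\ee
No approximation has been made. The field $B$ is the massive graviton. In the Einstein limit $\mu\to\infty$ it drops out, and \eqref{eqy} describes the scalar mode.

\subsubsection{The stress tensor correlator}

We switch off the sources of the scalar and of the massive graviton. Up to a diffeomorphism, the boundary metric is then $(1+2\zeta)dx^+dx^-$, with curvature $\mathcal R=-2\Box\zeta$. Appendix \ref{app:T} gives
\be\label{zeta}
\mu\zeta=y(0)-\varpi(0)/\ell .
\ee
It also gives, up to contact terms,
\be\label{response}
\langle T_{--}\rangle=-\frac{c_L(p^2)}{24\pi}\frac{\p_-^2}{\Box}\mathcal R,\qquad
\langle T_{++}\rangle=-\frac{c_R(p^2)}{24\pi}\frac{\p_+^2}{\Box}\mathcal R .
\ee
Here $c_{L,R}(p^2)$ have the form \eqref{main}, with
\be\label{leff}
\leff(p^2)=-\varpi(0)\quad\text{for the regular solution with }\mu\zeta=1 .
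\ee
Varying \eqref{response} with respect to the boundary metric, we obtain
\be\label{TT}
\langle T_{--}T_{--}\rangle\propto c_L(p^2)\,\frac{p_-^3}{p_+},\qquad
\langle T_{++}T_{++}\rangle\propto c_R(p^2)\,\frac{p_+^3}{p_-},
\ee
normalized as in a CFT. The difference $c_L-c_R=3/(G_3\mu)$ is independent of momentum, as the anomalous Ward identity requires. This is a check on the calculation, since that identity is not imposed in the derivation.

\subsubsection{A variational formula}

For $p^2>0$ and real $y,B$, define
\be\label{norm}
\|(y,B)\|^2=\ell\,y(0)^2+\int_0^{u_*}\!du\left[\frac{y'^2+p^2y^2}{z''}+\frac{p^2}{2}\Big(zB'^2+\frac{\mu^2}{z}B^2+p^2zB^2\Big)\right].
\ee
A trial pair is a smooth pair $(y,B)$ that vanishes near $u_*$, with $B$ also vanishing near $u=0$. A solution is \emph{regular} if it lies in the completion of the trial pairs in this norm. This is the usual normalizability condition in the interior, and it also removes the source of the massive graviton. Now set
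\be\label{F}
\cQ=\|(y,B)\|^2-p^2\!\int yB\,du,\qquad \cF=\cQ-2\ell\,y(0)+\ell .
\ee
The stationary points of $\cF$ solve \eqref{eqB} and \eqref{eqy}, with the natural boundary condition $y(0)-\varpi(0)/\ell=1$. This is exactly the normalization in \eqref{leff}.

The massive graviton of TMG has negative energy \cite{LSS}, so it is not obvious that $\cF$ has a minimum. Convexity of $z$ ensures that it does. We claim that on every background
\be\label{coercive}
p^2\Big|\int yB\,du\Big|\leq\frac1{\sqrt2}\,\|(y,B)\|^2 .
\ee

It suffices to prove this for trial pairs. Put $\kappa=\sqrt{p^2}$, extend $B$ by zero, and define
\be
g(u)=\int_0^\infty e^{-\kappa t}B(u+t)\,dt,\qquad\text{so that}\qquad B=\kappa g-g' .
\ee
The function $e=e^{-\kappa t}$ obeys $-\p_t(t\,\p_te)+\kappa^2te=\kappa e$. Hence $\kappa g=\int t\,(B'\p_te+\kappa^2Be)\,dt$, and the Cauchy-Schwarz inequality gives
\be\label{gpoint}
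\kappa^2g(u)^2\leq\frac12\int_u^{u_*}(v-u)\big(B'^2+\kappa^2B^2\big)(v)\,dv .
\ee
We integrate \eqref{gpoint} against $z''(u)$ and add $1/\ell$ times its value at $u=0$. Since $z(v)=v/\ell+\int_0^v(v-u)z''du$, the result is
\be
\frac{g(0)^2}{\ell}+\int z''g^2\leq\frac{E_B}{2\kappa^2},\qquad E_B\equiv\int z\,(B'^2+\kappa^2B^2).
\ee
On the other hand $\int yB=y(0)g(0)+\int(y'+\kappa y)g$. With $E_y\equiv\ell y(0)^2+\int(y'^2+\kappa^2y^2)/z''$, a second use of Cauchy-Schwarz gives $(\int yB)^2\leq E_yE_B/\kappa^2$. Therefore
\be
\kappa^2\Big|\int yB\Big|\leq\kappa\sqrt{E_yE_B}\leq\frac1{\sqrt2}\Big(E_y+\frac{\kappa^2}{2}E_B\Big),
\ee
which proves \eqref{coercive}.

It follows that $\cQ\geq(1-1/\sqrt2)\|(y,B)\|^2$. There is thus no source-free regular mode with $p^2>0$, and $\cF$ has a unique stationary point, which is its minimum. At that point $\cQ=\ell y(0)$, so $\cF=\ell-\ell y(0)=-\varpi(0)$. We have arrived at
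\be\label{var}
\boxed{\ \leff(p^2)=\min_{y,B}\,\cF[y,B]\ }
\ee

\subsubsection{IR limit: running central charges}

We now show that \eqref{var} interpolates between $\ell$ and $\lir$. Below, $C$ denotes a numerical constant.

In the UV, the minimizer obeys $\|(y,B)\|^2\leq C\ell\,y(0)$. Averaging $y(0)=y(u)-\int_0^uy'$ over $0<u<\delta$ gives
\be
y(0)^2\leq2\Big(1+\frac{1}{p^2\delta^2}\Big)\big(z'(\delta)-z'(0)\big)\,\|(y,B)\|^2 .
\ee
Taking $p^2\to\infty$ and then $\delta\to0$, we find $y(0)\to0$. Hence $\leff\to\ell$.

In the IR, fix $u_1<u_*$ and set $\ell_1=1/z'(u_1)$. Let $y_1=1-\ell_1z'$ for $u<u_1$, and $y_1=0$ beyond. Direct evaluation gives $\cF[y_1,0]=\ell_1+O(p^2)$, and
\be
\cF[y_1+\tilde y,B]=\cF[y_1,0]-2\ell_1\tilde y(u_1)+O(\kappa)\,\|(\tilde y,B)\|+\cQ[\tilde y,B].
\ee
The $O(\kappa)$ term is $2p^2\int y_1\tilde y/z''-p^2\int y_1B$, and its last part is controlled by the $\mu^2$ term in \eqref{norm}. Integrating $\tilde y'$ from either end of the geometry, we also have
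\be
\tilde y(u_1)^2\leq\min\Big(\frac1{\ell_1},\,\frac1\lir-\frac1{\ell_1}\Big)\|(\tilde y,B)\|^2 .
\ee
The lower bound on $\cQ$ now implies
\be
\limsup_{p^2\to0}|\leff(p^2)-\ell_1|\leq C\,\ell_1^2\min\Big(\frac1{\ell_1},\,\frac1\lir-\frac1{\ell_1}\Big).
\ee
As $u_1\to u_*$ the right hand side tends to zero, whether or not $\lir$ vanishes. We conclude that
\be\label{cIR}
c_{L,R}(0^+)=\frac{3}{2G_3}\Big(\lir\pm\frac1\mu\Big).
\ee
In particular $c_L(0^+)>0$. The first correlator in \eqref{TT} is then not analytic at $p=0$, as it would be in a gapped theory. \emph{No domain wall of TMG is gapped.}

The same formula gives a $c$-theorem. For a fixed trial pair, $\cF$ is a quadratic polynomial in $p^2$. The coefficient of $p^4$ is non-negative, and the coefficient of $p^2$ is
\be\label{lincoef}
\int\frac{(y-\frac12z''B)^2}{z''}+\frac12\int\Big(zB'^2+\frac{\mu^2}{z}B^2-\frac12z''B^2\Big).
\ee
Because $z'\leq1/\lir$, we have
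\be
\frac12\int z''B^2=-\int z'BB'\leq\frac{1}{2\mu\lir}\int\Big(zB'^2+\frac{\mu^2}{z}B^2\Big).
\ee
So \eqref{lincoef} is non-negative when $\mu\lir\geq1/2$, and the infimum over trial pairs is then non-decreasing in $p^2$. \emph{For $\mu\lir\geq1/2$, both $c_L(p^2)$ and $c_R(p^2)$ decrease monotonically towards the IR.} This covers every flow whose IR central charges are non-negative.

\subsubsection{Gapped geometries: poles and no continuum}\label{sec:poles}

We now specialize to $2<n<4$ and allow $p^2$ to be complex. With $b\equiv zB'$ the equations read
\be\label{first}
y'=z''\varpi,\qquad b'=\Big(\frac{\mu^2}{z}+p^2z\Big)B-y,\qquad \varpi'=p^2\Big(\frac{y}{z''}-\frac B2\Big),\qquad B'=\frac bz .
\ee

Near the singularity, integrate the last two equations with $B(u_*)=\varpi(u_*)=0$. If $y$ and $b$ are bounded, \eqref{irpow} gives $B=O(\rho^{\nu+1})$ and $\varpi=O(\rho^{\nu+2})$, so $y'$ and $b'$ are bounded as well. The first two equations then form a Volterra system for $(y,b)$, whose iteration converges for all $p^2$. This produces a two dimensional space of solutions, labelled by $y(u_*)$ and $b(u_*)$ and entire in $p^2$. They are regular at $u_*$: their norm is finite there, and the norm squared of the piece cut off at $\rho\sim\delta$ is $O(\delta^{\nu+1})$.

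There are no other solutions of finite norm. (For complex $p^2$, each term of \eqref{norm} is taken in absolute value.) Indeed, finite norm makes $B'$ and $\varpi'$ integrable. The limits of $B$ and $\varpi$ must vanish, because $\int z$ and $\int z''$ diverge. Cauchy-Schwarz then gives $y,b=O(\rho^{-(\nu+1)/2})$. Each pass through \eqref{first} improves this estimate by one power of $\rho$, until $y$ and $b$ are bounded.

Near the boundary, the solutions without a massive graviton source form a three dimensional space that depends analytically on $p^2$; see appendix \ref{app:T}. We match the two families at an interior point and impose $\mu\zeta=1$. This gives five linear equations for five unknowns, with analytic coefficients. Their determinant vanishes exactly when there is a source-free normalizable mode.

The determinant does not vanish at $p^2=0$. There $\varpi\equiv0$ and $y$ is constant, so $\zeta=0$ forces $y=0$. Then $B$ solves $-(zB')'+\mu^2B/z=0$ and vanishes at both ends, so $B=0$. The zeros of the determinant are therefore isolated and stay away from the origin.

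By Cramer's rule, \emph{$\leff$ is meromorphic in the whole $p^2$ plane}. It is analytic at the origin, where it vanishes because $\varpi\equiv0$. Since $p^2\propto p_+p_-$, the correlators \eqref{TT} near $p=0$ are
\be\label{poles}
\langle T_{--}T_{--}\rangle\propto\frac{3}{2G_3\mu}\frac{p_-^3}{p_+}+\text{analytic},\qquad
\langle T_{++}T_{++}\rangle\propto-\frac{3}{2G_3\mu}\frac{p_+^3}{p_-}+\text{analytic}.
\ee
There is no branch cut, and there are no massive modes below some finite value of $|p^2|$. The gap is filled by the two chiral poles and by nothing else.

This differs from section 3.1.1 of \cite{BCH}, where a continuum was inferred from solutions that are plane waves in $u$. For $n>2$ the range of $u$ is finite, so plane waves do not imply a continuum.

\subsection{Entanglement entropy}\label{sec:ee}

Entanglement entropy in TMG is the on-shell action of a particle with mass $m=1/(4G_3)$ and spin $s=m/\mu$, whose worldline obeys the Mathisson-Papapetrou-Dixon equations \cite{CDIP}. The spin term of the action is Weyl invariant. On \eqref{bg} we may therefore treat the particle as moving in flat space with a variable mass $m/z(u)$.

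Let $\sigma$ be flat arclength, let a dot denote $\p_\sigma$, and let $(w,T^+,T^-)=(\dot u,\dot x^+,\dot x^-)$ be the unit tangent. In units of $s$, the momentum has components
\be
P^\pm=\frac\mu zT^\pm\pm(w\dot T^\pm-T^\pm\dot w),\qquad q=\frac\mu zw-\frac12(T^-\dot T^+-T^+\dot T^-).
\ee
The equations of motion are $\dot P^\pm=0$ and $\dot q=(\mu/z)'$. Here $sP^\pm=P_x\pm P_t$ are the conserved charges of \cite{BCH}. Using $w^2+T^+T^-=1$ we can solve for the derivatives:
\be
\dot T^\pm=\pm(P^\pm w-qT^\pm),\qquad 2\dot w=P^-T^+-P^+T^- .
\ee

By a \emph{connected solution} we mean one that stays in $0<u<u_*$ and meets the boundary orthogonally at both ends. Orthogonality selects the asymptotically geodesic behaviour that reproduces the UV entropy. Other helices can reach the boundary, but they give a different logarithmic divergence \cite{FLV}.

On a connected solution $q\simeq\pm\mu\ell/u$ near the two ends, and $q$ is strictly decreasing. We place $\sigma=0$ at its zero. The function $E(\sigma)=\exp\int_0^\sigma q$ then rises from $0$ to $1$ and falls back to $0$. If $P^+$ vanished, $T^+E$ would be constant and hence zero, and the curve could not turn. So we may define the boost invariants
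\be
\theta=T^+/P^+,\qquad\alpha=P^+T^-,\qquad K=P^+P^- .
\ee
They satisfy
\be\label{sys}
\dot u=w,\qquad\dot q=(\mu/z)',\qquad\dot\theta=w-q\theta,\qquad\dot\alpha=q\alpha-Kw,\qquad2\dot w=K\theta-\alpha,
\ee
with the conserved constraints
\be\label{con}
w^2+\alpha\theta=1,\qquad qw+\tfrac12(\alpha+K\theta)=\mu/z .
\ee
A useful consequence is
\be\label{wdd}
\ddot w=(K+q^2)\,w-\mu q/z .
\ee

Put $I=\int\theta\,d\sigma$. Since $w$ runs from $1$ to $-1$, the last equation in \eqref{sys} gives $\int\alpha\,d\sigma=4+KI$. The invariant length of the interval is therefore given by
\be\label{R}
R^2=\Delta x^+\Delta x^-=I\,(4+KI).
\ee
The variation of the entropy with the endpoints is given by the conserved momenta \cite{FLV}. The entropic central charges $6\Delta x^\mp\p S/\p\Delta x^\mp$ are thus
\be\label{cent}
c_L^{\rm EE}=3sP^+\Delta x^-=3s\,(4+KI),\qquad c_R^{\rm EE}=3sP^-\Delta x^+=3s\,KI .
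\ee
Their difference is $12s=3/(G_3\mu)$, which restates the relation $P_t=2s/R$ of \cite{BCH}.

Finally, we will use the function
\be
M(u)=\mu u/z(u).
\ee
Convexity of $z$ implies $M'\leq0$.

\subsubsection{No wide solutions at finite depth}\label{sec:bound}

Let $L$ be the largest value of $u$ on a connected solution. We will show that, for any $\mu$,
\be\label{bound}
\boxed{\ R\leq2L\ }
\ee
The semicircles of AdS$_3$ saturate this bound. For geodesics it expresses the fact that extremal surfaces lie outside the causal wedge \cite{HR,Wall}, and the function $X$ below is modelled on the null expansions used in those works. We assume no symmetry of the curve and allow it any number of turning points.

\paragraph{A bound on $\theta$.}
From \eqref{sys} we have $\p_\sigma(\theta E)=\dot uE$, and $\theta E$ vanishes at both ends. For $\sigma\leq0$ integrate by parts from the first endpoint, and for $\sigma\geq0$ from the second. In both cases $\theta=u-\langle u\rangle$, where $\langle u\rangle$ is an average with the positive weight $|dE|$. Hence
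\be\label{theta}
\theta\leq u,\qquad|\theta|\leq L .
\ee

\paragraph{Turning points.}
If $K\leq-1/L^2$, then \eqref{R} gives $R^2\leq4/|K|\leq4L^2$ and we are done. For all other $K$ we show that $w$ has exactly one zero.

Suppose first that $-1/L^2<K<0$. At a zero of $w$ the constraints give $\alpha\theta=1$ and $\alpha+K\theta>0$. A negative $\theta$ would require $|K|\theta^2>1$, which \eqref{theta} forbids. So $\theta$ and $\alpha$ are positive and $\dot w<0$ at every zero, and there can be only one.

Suppose next that $K\geq0$. By \eqref{wdd}, a non-positive local minimum of $w$ requires $q\leq0$, and a non-negative local maximum requires $q\geq0$. Two zeros of $w$ would produce such a minimum followed by such a maximum. This is impossible because $q$ is strictly decreasing.

Thus $\theta E$ increases from zero up to the turning point and then decreases to zero. In particular $\theta>0$ throughout.

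\paragraph{Comparison with a semicircle.}
On the branch $w\geq0$, define
\be
X=(1+w)\Big(\frac u\theta-1\Big)-qu-M(u).
\ee
Equations \eqref{sys} and \eqref{con} give $\dot w=\mu/z-qw-\alpha$ and $\alpha=(1-w^2)/\theta$. Using these, one finds
\be\label{X}
\dot X=-\frac X\theta-(1+w)M',\qquad \p_\sigma\Big(\frac{u\theta}{1+w}\Big)=\theta+\frac{\theta X}{(1+w)^2}.
\ee
The first identity shows that $X\exp\int d\sigma/\theta$ is non-decreasing. Since $\theta\leq u$, the integral $\int d\sigma/\theta$ diverges at the boundary. If $X$ were negative anywhere, it would therefore tend to $-\infty$ at the boundary. But $X\geq-qu-M$, which is bounded there. Hence $X\geq0$.

The second identity now gives $\int\theta\,d\sigma\leq L\theta_0$ on this branch, where $\theta_0$ is the value of $\theta$ at the turning point. The equations are invariant under $(\sigma,w,q)\to(-\sigma,-w,-q)$, so the same holds on the other branch. Set $A=L/\theta_0$. Adding the inequalities $X\geq0$ of the two branches at the turning point removes $q$ and gives $A\geq1+M(L)$. The constraints at that point give $KL^2=A\,(2M(L)-A)\leq A(A-2)$.

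We may therefore write $I=2jL^2/A$ with $0<j\leq1$, and \eqref{R} becomes
\be
R^2\leq4L^2\Big[j^2+\frac{2j(1-j)}{A}\Big]\leq4L^2\big[1-(1-j)^2\big]\leq4L^2 .
\ee
This proves \eqref{bound}.

For $2<n<4$ we have $L<u_*<\infty$, so \emph{there is no connected solution with $R\geq2u_*$, whatever the spin}. The growth of $R$ found at order $s^2$ in section 3.2.2 of \cite{BCH} cannot continue beyond the range of that expansion. The circular solutions of their large-spin limit have depth $R/2$, and for large $R$ they do not fit inside the geometry.

\subsubsection{Connected solutions: existence}\label{sec:exist}

Suppose now that $u_*=\infty$ and that $uM'(u)\to0$ at infinity. This includes all geometries with $0\leq n\leq2$. Note that $M\to\bar M\equiv\mu\lir$. We construct reflection symmetric solutions by shooting from the turning point.

Rescale lengths so that the turning point lies at $u=1$. This replaces $\mu/z$ by $M(Lu)/u$, a function that is bounded together with its derivative near $u=1$, uniformly in $L$. Write $M_1=M(L)$ and $\tau=-\sigma$, and start from
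\be
u=1,\qquad w=q=0,\qquad\alpha=1/\theta=A,\qquad K=A\,(2M_1-A),\qquad A\geq M_1 .
\ee
For $\tau>0$ we have $q>0$ and $\p_\tau(\theta-u)=q\theta$. The shot can miss in two ways:
\begin{itemize}
\item[I.] $\theta$ is negative at some $\tau_1>0$, and $w>0$ on $(0,\tau_1]$.
\item[II.] $\theta>u$ or $w<0$ at some $\tau_2>0$, and $\theta>0$ on $[0,\tau_2]$.
\end{itemize}
The two cases are exclusive, because the inequality $\theta>u$ persists once it holds. At $A=M_1$, equation \eqref{wdd} makes $w$ negative immediately, so the shot is of type II. For large $A$, as functions of $A\tau$, we have $w\to\sin A\tau$ and $A\theta\to\cos A\tau$ uniformly in $L$. So the shot is of type I for all $A\geq A_{\max}$, with $A_{\max}$ independent of $L$. Both types are open sets in $(L,A)$. For type I this uses $\p_\tau w(0)=A-M_1>0$.

Consider a shot of neither type. Then $w\geq0$ and $\theta\leq u$ for as long as $\theta>0$, and \eqref{wdd} forbids $w$ from touching zero at $\tau>0$. If $\theta$ reached zero, it would do so with $w=1$ and $\p_\tau\theta=-1$, and the shot would be of type I. Hence
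\be\label{trap}
0\leq\theta\leq u,\qquad w\geq0
\ee
throughout, and in particular $A\geq1$.

Any solution obeying \eqref{trap} reaches the boundary orthogonally. To see this, note that $\p_\tau|\alpha|\leq|K|w$ and $\int w\,d\tau\leq1$. It follows that
\be\label{tail}
|\alpha|\leq A+|K|,\qquad|1-w^2|\leq(A+|K|)\,u .
\ee
Suppose that $u$ stayed bounded away from zero. The solution would then exist for all $\tau$, with $q$ increasing. Both $\int w\,d\tau$ and $\int q\theta\,d\tau$ would be finite, which contradicts $w^2+\alpha\theta=1$. So $u\to0$, $\theta\to0$ and $w\to1$ at finite $\tau$. Finally $q\simeq\mu\ell/u$, and the equation $\p_\tau\alpha=Kw-q\alpha$ forces $\alpha\to0$. Reflecting through the turning point gives a connected solution.

By \eqref{tail}, the region $u<\eta$ contributes $O(\eta^2)$ to $I$, uniformly in $(L,A)$. Therefore $I$ and $R^2$ are continuous on this set of solutions.

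\subsubsection{Connected solutions: IR behavior}

Take any sequence of these solutions with $L\to\infty$, and pass to a subsequence on which $A\in[1,A_{\max}]$ converges. The limit solves the rescaled equations with constant $M=\bar M$, and it obeys \eqref{trap}.

If $\bar M=0$, then $q=0$, $w=\sin A\tau$, $\theta=A^{-1}\cos A\tau$ and $u=\theta+1-1/A$. Condition \eqref{trap} forces $A=1$.

If $\bar M>0$, the limit reaches the boundary by the argument just given. For constant $M$, the quantity $(qu+w)^2+Ku^2+2u\alpha$ is conserved. Equating its values at the turning point and at the boundary gives $A(2\bar M-A)+2A=(1+\bar M)^2$, so $A=1+\bar M$.

In both cases the limit is the semicircle
\be
u=\cos\tau,\qquad\theta=\frac{u}{1+\bar M},\qquad K=\bar M^2-1,\qquad I=\frac{2}{1+\bar M}.
\ee
The uniform estimate \eqref{tail} lets us pass to the limit in $I$. From \eqref{R} and \eqref{cent} we obtain
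\be\label{EEIR}
\frac RL\to2,\qquad c^{\rm EE}_{L,R}\to\frac{3}{2G_3}\Big(\lir\pm\frac1\mu\Big),
\ee
in agreement with \eqref{cIR}.

It remains to show that every $R$ is attained. The region $L_1\leq L\leq L_2$, $M(L)\leq A\leq A_{\max}$ is a topological rectangle. Its top and bottom sides lie in the disjoint open sets I and II. The complement of these sets therefore contains a connected set joining the left side to the right side.

On that set $R^2$ is continuous. It is at most $4L_1^2$ on the left by \eqref{bound}, and it exceeds $L_2^2$ on the right for large $L_2$ by \eqref{EEIR}. Since $L_1$ can be arbitrarily small and $L_2$ arbitrarily large, $R^2$ takes every positive value. A boost then sets $\Delta t=0$. \emph{For $0\leq n\leq2$, a connected solution exists for every interval and every $\mu$.}

\section{Discussion}\label{sec:disc}

The anomaly is protected in the bulk by massless poles in the stress tensor correlator. Their residues are \eqref{cIR} on every domain wall. On the geometries that are gapped with a discrete spectrum in Einstein gravity, these poles are the only massless singularities.

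The residues also show what it costs to fake a gap. When $\mu\lir<1$, the right-moving pole has a negative residue. On every singular wall it is exactly opposite to the left-moving one. Such a wall cannot be dual to a unitary theory, and the violation appears in the stress tensor itself at arbitrarily long distances. Positivity of both residues requires the flow to stop at a fixed point with $\mu\lir\geq1$. For all such flows we have found monotonic left and right $c$-functions. They are built from a correlator, so the entropic version of the question asked in \cite{BCH} remains open.

Entanglement entropy detects the anomaly through connected worldlines precisely when the geometry has room for them. The case $n=2$ is instructive: geodesics have bounded width there, while any nonzero spin gives worldlines of every width. For $2<n<4$, a long interval would have to be described by worldlines that reach the singularity. This needs a boundary condition for the normal frame, which we have not supplied. We have also not proved that the connected solutions are unique.

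Our analysis is classical and linearized, and it is restricted to one monotonic scalar with $1<\Delta<2$ and to $\mu\ell>1$. It does not establish stability. The inequality \eqref{coercive} excludes modes with real positive $p^2$, but the poles of section \ref{sec:poles} need not be real. Indeed, for $z=e^u$ and with the $\mu^2$ term neglected, \eqref{eqB} and \eqref{eqy} give the dispersion relation $(k^2+\frac14+p^2)^2=p^2/2$, which has no real root $p^2$ for real radial wave number $k$. This suggests, though it does not prove, that singular walls in TMG have growing modes.

\appendix

\section{Linearized analysis}\label{app}

\subsection{Decoupling of the equations}\label{app:dec}

Set $H=-z'/z$, $W=N-\psi$ and $F=8\phi'\delta\phi$. The background obeys
\be
H^2-H'=\frac{z''}{z}=8\phi'^2,\qquad \frac V{z^2}=-H'-H^2,\qquad \frac{\p_\phi V}{z^2}=16(\phi''+H\phi').
\ee
To first order the metric \eqref{gauge} is $e^{2\Omega}\hat g$, where $\Omega=\psi-\log z$ and
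\be
\hat g=(1+2W)du^2+2\tp_iB\,du\,dx^i+dx^+dx^- .
\ee
The Ricci tensor of $\hat g$ is
\be
\hat R_{uu}=-\Box W,\qquad\hat R_{ui}=-\tfrac12\Box\tp_iB,\qquad\hat R_{ij}=\p_{(i}\tp_{j)}B'-\p_i\p_jW .
\ee
Under the Weyl rescaling we have, again to first order,
\be
C_{\mu\nu}=z\,\hat C_{\mu\nu},\qquad G_{\mu\nu}=\hat G_{\mu\nu}-\hat\nabla_\mu\hat\nabla_\nu\Omega+\p_\mu\Omega\,\p_\nu\Omega+\hat g_{\mu\nu}\hat\nabla^2\Omega .
\ee
Let $\cE_{\mu\nu}$ be the left side of \eqref{eom} minus the right side. Using $\tp_i\tp_j=\p_i\p_j-\eta_{ij}\Box$, we obtain
\begin{align}
\cE_{ui}&=\p_i\Big(-\psi'+HN-F+\frac{z}{2\mu}\Box B'\Big)-\frac12\tp_i\Box\Big(B+\frac z\mu W\Big),\label{Eui}\\
\cE_{ij}&=-\p_i\p_j\Big(N+\frac z\mu\big(B''+\tfrac12\Box B\big)\Big)+\p_{(i}\tp_{j)}\Big(B'+HB+\frac z\mu W'\Big)+\eta_{ij}(\cdots),\label{Eij}\\
\cE_{uu}&=\Box\psi+2H\psi'-(H'+H^2)N-F'+\Big(\frac{2\phi''}{\phi'}+H\Big)F-\frac{z}{2\mu}\Box^2B .\label{Euu}
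\end{align}

The transverse part of \eqref{Eui} gives $W=-\mu B/z$, which also removes the second term of \eqref{Eij}. The first term of \eqref{Eij} gives the expression for $N$ in \eqref{fields}. Defining $y$ by \eqref{eqB}, the relation $\psi=N-W$ becomes the expression for $\psi$. The longitudinal part of \eqref{Eui} then reads $\mu F=-y'-z''B'$, which is the expression for $\delta\phi$.

Finally, we eliminate $\psi'$ from \eqref{Euu} by means of \eqref{Eui}:
\begin{align}
\cE_{uu}&=-z''\Big(\frac F{z''}\Big)'-p^2\psi+\frac{z''}{z}N+\frac{p^2z'}{\mu}B'-\frac{p^4z}{2\mu}B\nonumber\\
&=\frac{z''}{\mu}\Big(\varpi'-\frac{p^2y}{z''}+\frac{p^2}{2}B\Big).
\end{align}
This is \eqref{eqy}. The remaining equations follow from the Bianchi identity. Its boundary components give $\p^j\cE_{ji}=0$, which removes the $\eta_{ij}$ term of \eqref{Eij}. Its radial component gives the scalar equation, since $\phi'\neq0$.

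\subsection{Boundary behavior and the stress tensor}\label{app:T}

In terms of the proper distance $r$, with $dr=du/z$, equation \eqref{eqB} reads $-\p_r^2B+\mu^2B=zy-p^2z^2B$. The homogeneous solution $e^{-\mu r}$ grows at the boundary and is the source of the massive graviton \cite{STR}. In its absence,
\be\label{green}
B=\gamma e^{\mu r}+\frac1{2\mu}\int_{-\infty}^{r_1}dr'\,e^{-\mu|r-r'|}\,(zy-p^2z^2B)
\ee
for some constant $\gamma$. Recall that $\p_r\log z=z'\to1/\ell<\mu$, and that $z''$ and $1/z''$ are integrable at the boundary.

Combine \eqref{green} with the equations for $y'$ and $\varpi'$ in \eqref{first}, integrated from $u=0$. For $p^2$ in any bounded set and $r_1$ close enough to the boundary, this system converges under iteration in the norm $\sup(|y|+|\varpi|+|B|/z)$. Its solutions are labelled by $y(0)$, $\varpi(0)$ and $\gamma$, and they are analytic in $p^2$. They satisfy $B\simeq\beta u$ and $B'\to\beta$, with
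\be\label{beta}
\beta=\frac{\ell\,y(0)}{\mu^2\ell^2-1}.
\ee

We now pass to the radial gauge $h_{u\mu}=0$, where the metric is $z^{-2}(\eta+h)$. The required diffeomorphism obeys $(\xi^u/z)'=-N/z$ and $\xi_i'=-\p_i\xi^u-\tp_iB$. We fix the integration constant in $\xi^u$ so that $\delta\phi+\xi^u\phi'$ has no source term. By \eqref{fields}, this gives
\be
\xi^u\simeq\frac{\varpi(0)+\beta}{\mu\ell}\,u .
\ee
The boundary value of $\psi+H\xi^u$ is then \eqref{zeta}. The traceless part of the metric is $h_{\pm\pm}=2\p_\pm\xi_\pm\simeq u^2h^{(2)}_{\pm\pm}$, with
\be\label{h2}
h^{(2)}_{\pm\pm}=-\p_\pm^2\Big(\frac{\varpi(0)+\beta}{\mu\ell}\pm\beta\Big).
\ee

The holographic stress tensor of TMG is \cite{KL,STR}
\be\label{dict}
\langle T_{\pm\pm}\rangle=\frac{1}{8\pi G_3}\Big(\ell\mp\frac1\mu\Big)h^{(2)}_{\pm\pm}+\text{terms local in the sources}.
\ee
With a constant scalar source, the scalar counterterms contribute only to the trace and to the local terms. The signs in \eqref{dict} can be checked in our orientation on the wall itself. For a perturbation $h_{\pm\pm}(u,x^\pm)$, equation \eqref{eom} says that $h'_{\pm\pm}/z\mp h''_{\pm\pm}/\mu$ is independent of $u$, and the boundary value of this combination is $2(\ell\mp1/\mu)h^{(2)}_{\pm\pm}$.

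Inserting \eqref{beta} and \eqref{h2} into \eqref{dict}, the factor $\mu^2\ell^2-1$ cancels:
\be
\langle T_{\pm\pm}\rangle=-\frac{\p_\pm^2}{8\pi G_3}\Big[\frac{\varpi(0)}{\mu}\pm\frac{y(0)-\varpi(0)/\ell}{\mu^2}\Big]
=\frac{1}{8\pi G_3}\Big(\leff\mp\frac1\mu\Big)\p_\pm^2\zeta .
\ee
A boundary diffeomorphism leaves $h^{(2)}_{\pm\pm}$ unchanged, so for a general boundary metric we may replace $\zeta$ by $-\mathcal R/(2\Box)$. This gives \eqref{response}, with the central charges \eqref{main}.

\begin{thebibliography}{99}
\bibitem{Zam} A.~B.~Zamolodchikov, ``Irreversibility of the flux of the renormalization group in a 2D field theory,'' JETP Lett.\ {\bf 43} (1986) 730.
\bibitem{AGW} L.~Alvarez-Gaum\'e and E.~Witten, ``Gravitational anomalies,'' Nucl.\ Phys.\ B {\bf 234} (1984) 269.
\bibitem{BL} F.~Bastianelli and U.~Lindstr\"om, ``C-theorem for two dimensional chiral theories,'' Phys.\ Lett.\ B {\bf 380} (1996) 341.
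\bibitem{KL} P.~Kraus and F.~Larsen, ``Holographic gravitational anomalies,'' hep-th/0508218.
\bibitem{DJT} S.~Deser, R.~Jackiw and S.~Templeton, ``Topologically massive gauge theories,'' Annals Phys.\ {\bf 140} (1982) 372.
\bibitem{Hotta} K.~Hotta, Y.~Hyakutake, T.~Kubota, T.~Nishinaka and H.~Tanida, ``Left-right asymmetric holographic RG flow with gravitational Chern-Simons term,'' arXiv:0906.1255.
\bibitem{BCH} A.~Belin, A.~Castro and L.-Y.~Hung, ``Fake gaps in AdS$_3$/CFT$_2$,'' JHEP {\bf 11} (2015) 145, arXiv:1508.01201.
\bibitem{CDIP} A.~Castro, S.~Detournay, N.~Iqbal and E.~Perlmutter, ``Holographic entanglement entropy and gravitational anomalies,'' arXiv:1405.2792.
\bibitem{BS} M.~Berg and H.~Samtleben, ``Holographic correlators in a flow to a fixed point,'' hep-th/0209191.
\bibitem{CTT} H.~Casini, E.~Test\'e and G.~Torroba, ``Holographic RG flows, entanglement entropy and the sum rule,'' arXiv:1510.02103.
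\bibitem{CDWW} S.~Carlip, S.~Deser, A.~Waldron and D.~K.~Wise, ``Cosmological topologically massive gravitons and photons,'' arXiv:0803.3998.
\bibitem{STR} K.~Skenderis, M.~Taylor and B.~C.~van Rees, ``Topologically massive gravity and the AdS/CFT correspondence,'' arXiv:0906.4926.
\bibitem{FLV} P.~Fonda, D.~Liska and \'A.~V\'eliz-Osorio, ``Entanglement, anomalies and Mathisson's helices,'' arXiv:1806.06619.
\bibitem{MS} R.~C.~Myers and A.~Singh, ``Comments on holographic entanglement entropy and RG flows,'' arXiv:1202.2068.
\bibitem{LM} H.~Liu and M.~Mezei, ``Probing renormalization group flows using entanglement entropy,'' arXiv:1309.6935.
\bibitem{LSS} W.~Li, W.~Song and A.~Strominger, ``Chiral gravity in three dimensions,'' arXiv:0801.4566.
\bibitem{HR} V.~E.~Hubeny and M.~Rangamani, ``Causal holographic information,'' arXiv:1204.1698.
\bibitem{Wall} A.~C.~Wall, ``Maximin surfaces, and the strong subadditivity of the covariant holographic entanglement entropy,'' arXiv:1211.3494.
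\end{thebibliography}

\end{document}
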